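\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=160mm,textheight=220mm]{geometry}
\usepackage[all]{xy}

\let\minus=\smallsetminus
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathrm{SH}^{S^1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ifin}{\mathrm{ifin}}
\newcommand{\AAA}{\mathrm{A}}
\newcommand{\Sp}{\mathbf{Spt}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\Fin}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\cl}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
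\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Blow-up descent and the Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In characteristic zero, R\"ondigs constructed a surjective ring homomorphism
  from the Grothendieck ring of varieties to $\pi_0$ of the Waldhausen
  $K$-theory of finite motivic $S^1$-spectra. A proof is given which uses
  neither weak factorization nor Bittner's presentation. Beyond the
  foundations of $\Aff^1$-homotopy theory, it rests on Hironaka's theorem alone.
\end{abstract}

\section{Introduction}

The finite cell objects in the $\Aff^1$-homotopy theory \cite{mv} of a field
$F$ have an algebraic $K$-theory spectrum $\AAA(F)$ in the sense of Waldhausen
\cite{waldhausen}, and every smooth $F$-scheme $X$ has a class $\cl{X}$ in the
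ring $\pi_0\AAA(F)$. These classes obey Mayer--Vietoris and homotopy invariance
rather than the scissors relation. Nevertheless, R\"ondigs proved the following
\cite[Theorem 5.2]{roendigs}.

\begin{introtheorem}[R\"ondigs]\label{thm:intro}
  If $F$ has characteristic zero, there is a surjective ring homomorphism
  \[ K_0(\Var_F)\to \pi_0\AAA(F) \]
  which maps $[X]$ to $\cl{X}$ whenever $X$ is smooth and projective.
\end{introtheorem}

The finiteness condition is recalled in Section~\ref{sec:k}, and the result
reappears as Theorem~\ref{thm:main}. The original proof obtains the
homomorphism from Bittner's presentation of $K_0(\Var_F)$ \cite{bittner}, hence
from the weak factorization theorem \cite{akmw}. It checks Bittner's relations
by quoting the blow-up theorem of Morel and Voevodsky. The proof below
dispenses with the first two results and includes a short argument for the
third. Its one deep ingredient, which also underlies the original proof, is
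resolution of singularities \cite{hironaka}, \cite[Section 3.3]{kollar}.

Throughout, a {\em variety\/} is a reduced quasi-projective $F$-scheme, possibly
reducible, and locally closed subsets carry the reduced structure. A
{\em tower\/} over a connected smooth variety $T$ is a composition $T'\to T$ of
finitely many (possibly zero) blow-ups with connected smooth centers of
positive codimension. Then $T'$ is again a connected smooth variety, of the same
dimension.

\begin{introtheorem}[Hironaka]\label{thm:hironaka}
  Suppose that $F$ has characteristic zero.
  \begin{enumerate}
  \item Every irreducible projective variety is the target of a birational
    morphism from a connected smooth projective variety.
  \item Every rational map from a connected smooth variety $T$ to $\PP^N$
    becomes a morphism on some tower over $T$.
  \end{enumerate}
\end{introtheorem}

The idea is to admit singular varieties. A projective variety $P$ represents a
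presheaf on smooth schemes, and so has a suspension spectrum $h(P)$. The
homomorphism is given by the visibly additive formula
\[ [P\minus B]\mapsto \cl{h(P)}-\cl{h(B)}, \qquad B\subseteq P \text{ closed}. \]
What has to be shown is that modifying $P$ along $B$ does not change the motivic
homotopy type of $h(P)/h(B)$. The difference is a presheaf of spectra whose
homotopy classes all die on towers. Any such presheaf is motivically trivial:
once the smooth blow-up squares have been coned off, it vanishes by induction on
the dimension. Thus birational maps are only dominated by towers, and never
factored.

Defining invariants of open varieties by descent for blow-ups goes back to
Gillet--Soul\'e \cite{gs} and Guill\'en--Navarro Aznar \cite{gn}. The passage
from complete varieties to $K_0(\Var_F)$ used in Section~\ref{sec:rings} is
recorded by Kuijper \cite{kuijper}. The descent statement,
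Corollary~\ref{cor:descent}, is also known: it follows from Voevodsky's
comparison of the Nisnevich and cdh motivic homotopy categories
\cite[Theorem 4.2]{voevodsky}, see also \cite{abh}. The vanishing principle
behind it is modelled on that of Friedlander and Voevodsky for presheaves with
transfers \cite{fv}. The contribution of this note is the direct proof in
Lemma~\ref{lem:negligible} and Proposition~\ref{prop:vanishing}, and the
resulting route to Theorem~\ref{thm:intro}. It requires no cdh topology,
cd-structures, hyperresolutions or normal crossings compactifications. The six
functor formalism also yields motivic measures without factorization, as in
\cite{ass}, but it requires inverting $\PP^1$, which Theorem~\ref{thm:intro}
does not allow.

\section{$K$-theory of finite motivic spectra}
\label{sec:k}

Let $\Sm_F$ be the category of smooth separated $F$-schemes of finite type, and
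let $\Sp(F)$ be the category of $S^1$-spectra of pointed simplicial presheaves
on $\Sm_F$. Inverting the sectionwise stable equivalences produces a
triangulated category $\Pre(F)$. Inverting the stable motivic equivalences
produces its localization $\SH(F)$ \cite{morel}. The functor $\Pre(F)\to\SH(F)$
is exact and preserves sums, and the objects it sends to zero will be called
{\em acyclic}. For any $F$-scheme $X$ of finite type, smooth or not, set
\[ h(X):=\Sigma^\infty \Hom_F(-,X)_+\in \Sp(F). \]
If $X\in\Sm_F$, then $\Hom_{\Pre(F)}(\Sigma^nh(X),\E)=\pi_n\E(X)$. In
particular, $h(X)$ is then compact in $\Pre(F)$.

Recall that a {\em Nisnevich square\/} is the pullback square in $\Sm_F$ formed
by an open subscheme $U\subseteq X$ and an \'etale morphism $Y\to X$ which is an
isomorphism over $X\minus U$. The following properties are built into $\SH(F)$.
\begin{enumerate}
\item[(a)] The spectrum $h(\emptyset)$ is acyclic, and $h$ takes Nisnevich
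  squares to motivic homotopy pushout squares.
\item[(b)] The functor $h$ takes $\Aff^1$-homotopy equivalences, such as zero
  sections of vector bundles, to motivic equivalences.
\item[(c)] A spectrum $\E$ is acyclic if all presheaves $\pi_n\E$ have trivial
  Zariski sheafification.
\end{enumerate}

The projective stable motivic model structure on $\Sp(F)$ \cite{dro,hovey} has
the generating cofibrations
\[ I=\bigl\{\Fr_m\bigl(X\times(\partial\Delta^n\hookrightarrow\Delta^n)\bigr)_+
   \bigr\}_{X\in\Sm_F,\ m,n\geq 0}, \]
where $\Fr_m$ is left adjoint to evaluation at level $m$. A spectrum is
$I$-{\em finite\/} if it is built from the point by attaching finitely many
$I$-cells. Such spectra form a Waldhausen category, with the finite cell
attachments as cofibrations and the stable motivic equivalences as weak
equivalences. Its $K$-theory is $\AAA(F)$, denoted $\AAA^\ifin(F)$ in
\cite{roendigs}. Thus $\pi_0\AAA(F)$ has a generator $\cl{\E}$ for each
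$I$-finite $\E$, and relations which make $\cl{-}$ invariant under weak
equivalences and additive on cofiber sequences. Abbreviate $\cl{h(X)}$ to
$\cl{X}$. The ring structure comes from the smash product, so that
$\cl{X}\cl{Y}=\cl{X\times Y}$ for $X,Y\in\Sm_F$, with unit
$\cl{\operatorname{Spec}F}$.

The next lemma is standard. It allows one to compute in the homotopy category.

\begin{lemma}\label{lem:k0}
  The objects of $\SH(F)$ isomorphic to $I$-finite spectra form a triangulated
  subcategory $\Fin$. The function $\cl{-}$ extends to an isomorphism invariant
  on $\Fin$ which is additive on distinguished triangles. The group
  $\pi_0\AAA(F)$ is generated by the classes $\cl{X}$ with $X\in\Sm_F$.
\end{lemma}

\begin{proof}
  Fibrant spectra are detected by a set of trivial cofibrations, each of which
  attaches finitely many $I$-cells to an $I$-finite spectrum. It consists of the
  horn inclusions, and of the pushout products of
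  $\partial\Delta^n\hookrightarrow\Delta^n$ with the mapping cylinder inclusions
  of the maps imposing (a), $\Aff^1$-invariance, and the $\Omega$-spectrum
  condition; compare \cite[Section 2.1]{dro} and \cite[Section 4]{hovey}. By the
  small object argument, an $I$-finite spectrum $\G$ therefore has a fibrant
  replacement which is a filtered union of $I$-finite spectra $\G'$, with each
  inclusion $\G\hookrightarrow\G'$ a weak equivalence.

  An $I$-finite spectrum $\E$ is cofibrant and finitely presentable. Hence any
  morphism $\phi\colon\E\to\G$ in $\SH(F)$ is represented by a map
  $\phi'\colon\E\to\G'$ to one of these. If $\phi$ is invertible, then $\phi'$
  is a weak equivalence and $\cl{\E}=\cl{\G'}=\cl{\G}$. In any case, the mapping
  cone of $\phi'$ is $I$-finite of class $\cl{\G}-\cl{\E}$. The shift which
  turns $\Fr_m$ into $\Fr_{m+1}$ is a desuspension preserving $I$-finiteness.
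  This proves the first two claims. The third holds because the cofiber of a map
  in $I$ is isomorphic to some $\Sigma^{n-m}h(X)$.
\end{proof}

\section{Blow-ups in $\Aff^1$-homotopy theory}
\label{sec:blowups}

From now on, $F$ has characteristic zero.

\begin{defn}
  An {\em abstract blow-up\/} $(f,B)$ consists of a proper morphism
  $f\colon P'\to P$ of reduced separated $F$-schemes of finite type and a closed
  subset $B\subseteq P$, such that $f$ is an isomorphism over $P\minus B$. Set
  $B'=f^{-1}(B)$. Let $C(f,B)$ be the mapping cone of
  $h(P')/h(B')\to h(P)/h(B)$, that is, the total homotopy cofiber of the square
  \begin{equation}\label{eq:square}
    \vcenter{\xymatrix{ h(B')\ar[r]\ar[d] & h(P')\ar[d] \\ h(B)\ar[r] & h(P). }}
  \end{equation}
\end{defn}

A {\em smooth pair\/} $(X,Z)$ consists of $X\in\Sm_F$ and a smooth closed
subscheme $Z$ of pure codimension $c\geq1$. Write $C(X,Z)$ for the total
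homotopy cofiber associated with the blow-up of $X$ along $Z$. A {\em chart\/}
for $(X,Z)$ is an \'etale morphism $q\colon X\to\Aff^m\times\Aff^c$ with
$Z=q^{-1}(\Aff^m\times 0)$ as schemes. Every point of $Z$ has an open
neighborhood which admits a chart \cite[17.12.2]{ega}. The following lemma and
the method of its proof are due to Morel and Voevodsky \cite[Section 3.2]{mv}.

\begin{lemma}\label{lem:smooth}
  Let $(X,Z)$ be a smooth pair of codimension $c$.
  \begin{enumerate}
  \item If it admits a chart, then
    $\cl{X}-\cl{X\minus Z}=\cl{Z}\bigl(\cl{\PP^c}-\cl{\PP^{c-1}}\bigr)$.
  \item The spectrum $C(X,Z)$ is acyclic.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Given a chart $q$, form the fiber product of $q$ with
  $q|_Z\times\mathrm{id}\colon Z\times\Aff^c\to\Aff^m\times\Aff^c$. In it, the
  preimages of $Z$ and of $Z\times0$ both equal $Z\times_{\Aff^m}Z$, in which
  the diagonal is open and closed. Removing the other components of
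  $Z\times_{\Aff^m}Z$ leaves a scheme $Y$ with \'etale morphisms
  \[ X\longleftarrow Y\longrightarrow Z\times\Aff^c \]
  which are isomorphisms over $Z$ and $Z\times0$, respectively. Each defines a
  Nisnevich square, so (a) gives
  \[ \cl{X}-\cl{X\minus Z}=\cl{Y}-\cl{Y\minus Z}
     =\cl{Z}\bigl(\cl{\Aff^c}-\cl{\Aff^c\minus0}\bigr)
     =\cl{Z}\bigl(\cl{\PP^c}-\cl{\PP^c\minus0}\bigr). \]
  Since $\PP^c\minus0$ is a line bundle over $\PP^{c-1}$, statement 1 follows
  from (b).

  Blow-ups commute with \'etale base change, and Nisnevich squares are stable
  under base change. By (a), the functor $W\mapsto C(W,W\times_XZ)$ on \'etale
  $X$-schemes in $\Sm_F$ thus takes Nisnevich squares to motivic homotopy
  pushouts. Its value is acyclic if $W$ lies over $X\minus Z$. In the presence
  of a chart, this applies to both Nisnevich squares above and gives
  isomorphisms
  \[ C(X,Z)\cong C(Y,Z)\cong C(Z\times\Aff^c,Z\times0) \]
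  in $\SH(F)$. The last term is acyclic by (b), because both horizontal maps in
  its square~(\ref{eq:square}) come from zero sections of vector bundles. In
  general, $X$ is covered by finitely many open subsets which admit a chart or
  miss $Z$. This property passes to smaller open subsets, so Mayer--Vietoris and
  induction on the size of the cover prove statement 2.
\end{proof}

\begin{defn}
  An object $\E\in\Pre(F)$ is {\em negligible\/} if, for every connected smooth
  variety $T$ and every $n\in\ZZ$, each element of $\pi_n\E(T)$ pulls back to
  zero on some tower over $T$.
\end{defn}

Since towers can be composed, negligible objects are closed under shifts, sums
and cones. For sums, kill the finitely many nonzero components of an element one
after another. For cones, kill the boundary of an element on one tower, lift the
element, and kill the lift on a second tower.

\begin{lemma}\label{lem:negligible}
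  If $(f,B)$ is an abstract blow-up of varieties, then $C(f,B)$ is negligible.
\end{lemma}

\begin{proof}
  Let $P/B$ be the presheaf of pointed sets $\Hom_F(-,P)_+/\Hom_F(-,B)_+$, and
  let $Q$ be the strict cofiber of $P'/B'\to P/B$. A connected smooth variety
  $T$ is integral. Hence the elements of $(P/B)(T)$ other than the base point
  are the morphisms $a\colon T\to P$ for which $a^{-1}(P\minus B)$ is dense.
  Two lifts of such an $a$ to $P'$ agree on this dense open subset, and so are
  equal. Therefore $(P'/B')(T)\to(P/B)(T)$ is injective, and the natural map
  $C(f,B)(T)\to\Sigma^\infty Q(T)$ is a stable equivalence.

  The spectrum $\Sigma^\infty Q(T)$ is a wedge of spheres indexed by the
  non-base points of $Q(T)$, and a homotopy class involves only finitely many of
  them. It thus suffices to show that any $a\colon T\to P$ as above lifts to
  $P'$ on some tower, for then it becomes the base point of $Q$. Choose an
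  immersion $P'\hookrightarrow\PP^N$. Since $f$ is proper, $P'$ is closed in
  $P\times\PP^N$. The lift of $a$ over $a^{-1}(P\minus B)$ defines a rational
  map from $T$ to $\PP^N$, which by Theorem~\ref{thm:hironaka} is a morphism on
  some tower $T'$. The resulting morphism $T'\to P\times\PP^N$ sends a dense
  open subset into $P'$, and hence factors through $P'$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
  Every negligible object is acyclic.
\end{proposition}

\begin{proof}
  Let $\mathcal{S}$ be the set of all $\Sigma^nC(T,Z)$, where $n\in\ZZ$ and
  $(T,Z)$ is a smooth pair of connected varieties. Its members are compact in
  $\Pre(F)$, acyclic by Lemma~\ref{lem:smooth}, and negligible by
  Lemma~\ref{lem:negligible}. Given a negligible $\E_0$, cone them off by the
  usual telescope construction (as in \cite{neeman}): let $\E_{i+1}$ be the cone
  in $\Pre(F)$ of
  \[ \bigoplus_{S\in\mathcal{S}}\ \bigoplus_{S\to\E_i}S\longrightarrow\E_i, \]
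  and let $\E$ be the homotopy colimit of $\E_0\to\E_1\to\dotsb$. Then $\E$ is
  negligible, and $\E_0\to\E$ is invertible in $\SH(F)$. A morphism from
  $S\in\mathcal{S}$ to $\E$ factors through some $\E_i$ by compactness, and so
  vanishes:
  \begin{equation}\label{eq:orthogonal}
    \Hom_{\Pre(F)}(S,\E)=0\qquad\text{for all }S\in\mathcal{S}.
  \end{equation}

  Suppose that $\pi_\ast\E$ vanishes on all connected smooth varieties of
  dimension less than $d$, a vacuous condition for $d=0$. Let $T$ be a connected
  smooth variety of dimension $d$, and let $T'\to T$ be a blow-up with connected
  smooth center $Z\neq T$. Both $Z$ and the exceptional divisor are connected
  smooth varieties of smaller dimension, so $\pi_\ast\E$ vanishes on them.
  By~(\ref{eq:orthogonal}), the map $\pi_\ast\E(T)\to\pi_\ast\E(T')$ is
  bijective. The same then holds for every tower over $T$. As $\E$ is
  negligible, $\pi_\ast\E(T)=0$.

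  By induction, $\pi_\ast\E$ vanishes on all connected smooth varieties. These
  form a basis for the Zariski topology of any smooth scheme. Hence $\E$ is
  acyclic by (c), and so is $\E_0$.
\end{proof}

Together with Lemma~\ref{lem:negligible}, this gives the required descent.

\begin{corollary}\label{cor:descent}
  For every abstract blow-up of varieties, the map $h(P')/h(B')\to h(P)/h(B)$ is
  invertible in $\SH(F)$. \qed
\end{corollary}

\section{Grothendieck rings}
\label{sec:rings}

The group $K_0(\Var_F)$ has a generator $[X]$ for each isomorphism class of
$F$-schemes of finite type, and a relation $[X]=[Z]+[X\minus Z]$ for each closed
subscheme $Z\subseteq X$. Its multiplication is given by the product over $F$.

\begin{lemma}\label{lem:finite}
  For every projective variety $P$, the spectrum $h(P)$ lies in $\Fin$, so that
  $\cl{P}$ is defined. For every abstract blow-up of projective varieties,
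  \begin{equation}\label{eq:relation}
    \cl{P'}-\cl{B'}=\cl{P}-\cl{B}.
  \end{equation}
  Moreover, the classes of smooth projective varieties generate the group
  $K_0(\Var_F)$.
\end{lemma}

\begin{proof}
  Let $P$ be nonempty, and let $f\colon P'\to P$ be the disjoint union of
  resolutions of its irreducible components. It is an isomorphism over a dense
  open subset $P\minus B$, and both $B$ and $B'$ have smaller dimension than
  $P$. By induction on the dimension, $h(B)$ and $h(B')$ lie in $\Fin$. So does
  $h(P')$, since $P'$ is smooth. Corollary~\ref{cor:descent} and
  Lemma~\ref{lem:k0} now imply that $h(P)\in\Fin$. The same two results then
  give~(\ref{eq:relation}) in general.

  The identity $[P]=[P']-[B']+[B]$ and the same induction express $[P]$ through
  classes of smooth projective varieties. Finally, the class of any scheme of
  finite type is a sum of classes of affine varieties, each of which is a
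  difference of classes of projective varieties.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $F$ be a field of characteristic zero. There is a unique ring homomorphism
  \[ \Phi\colon K_0(\Var_F)\to\pi_0\AAA(F) \]
  with $\Phi([X])=\cl{X}$ for every smooth projective $F$-scheme $X$, and it is
  surjective. For every projective variety $P$ and every closed subset
  $B\subseteq P$, it satisfies $\Phi([P\minus B])=\cl{P}-\cl{B}$.
\end{theorem}

\begin{proof}
  Write a given variety as $X=P\minus B$, with $P$ projective and $B$ closed;
  $X$ need not be dense. Set $\chi(X)=\cl{P}-\cl{B}$. To compare two choices
  $(P_1,B_1)$ and $(P_2,B_2)$, let $P$ be the closure of the diagonal copy of
  $X$ in $P_1\times P_2$. Being a graph, this copy is closed in $X\times P_2$
  and in $P_1\times X$. Hence each projection $P\to P_i$ is an isomorphism over
  $X$, and the preimage of $B_i$ is $P\minus X$. By~(\ref{eq:relation}), the two
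  choices give the same value.

  If $Z$ is closed in $X=P\minus B$, then $B\cup Z$ is closed in $P$, and
  \[ \chi(X)=\bigl(\cl{P}-\cl{B\cup Z}\bigr)+\bigl(\cl{B\cup Z}-\cl{B}\bigr)
     =\chi(X\minus Z)+\chi(Z). \]
  By Noetherian induction, $\chi$ is additive on all finite partitions of a
  variety into locally closed subsets. For an arbitrary scheme $X$ of finite
  type, choose a finite partition into locally closed subvarieties $X_i$ and set
  $\Phi([X])=\sum_i\chi(X_i)$. Passing to common refinements shows that the sum
  does not depend on the partition, and the scissors relation follows. Thus
  $\Phi$ is a group homomorphism with the stated values. It preserves the unit,
  and it is multiplicative on classes of smooth projective varieties. These
  generate $K_0(\Var_F)$ by Lemma~\ref{lem:finite}, so $\Phi$ is a ring
  homomorphism, and is unique.

  Let $R$ be the image of $\Phi$, a subring. By Lemma~\ref{lem:k0}, it remains
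  to show that $\cl{X}\in R$ for all $X\in\Sm_F$. Proceed by induction on
  $d=\dim X$. By (a), one may assume that $X$ is connected. Let $U\subsetneq X$
  be a nonempty open subset. As $X\minus U$ is generically smooth, there is an
  open $W\subseteq X$ such that $Z=W\minus U$ is nonempty and $(W,Z)$ is a
  smooth pair with a chart. Property (a) and Lemma~\ref{lem:smooth} give
  \[ \cl{U\cup W}-\cl{U}=\cl{W}-\cl{W\minus Z}
     =\cl{Z}\bigl(\cl{\PP^c}-\cl{\PP^{c-1}}\bigr), \]
  which lies in $R$ because $\dim Z<d$. Finitely many such enlargements lead
  from $U$ to $X$, whence $\cl{X}-\cl{U}\in R$. The class of $\cl{X}$ modulo $R$
  is therefore a birational invariant of connected smooth schemes of dimension
  $d$. By Theorem~\ref{thm:hironaka}, $X$ is birational to a smooth projective
  variety, whose class lies in $R$. Hence $\cl{X}\in R$.
\end{proof}

In particular, the formula $\Phi([P])=\cl{P}$ persists for singular projective
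varieties. For instance, a plane cubic $P$ obtained by identifying two rational
points of $\PP^1$ has $\cl{P}=\cl{\PP^1}-1=\Phi([\Aff^1])$.

\begin{remark}
  The argument does not reprove Bittner's theorem, which applies to every
  function on smooth projective varieties satisfying the blow-up relations.
  Weak factorization can be avoided here because those relations come from
  homotopy pushout squares, to which Proposition~\ref{prop:vanishing} applies.
  The characteristic enters only through Theorem~\ref{thm:hironaka} and the
  generic smoothness of varieties. Hence Theorem~\ref{thm:main} holds over any
  perfect field for which the two conclusions of Theorem~\ref{thm:hironaka} are
  valid.
\end{remark}

\end{document}
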